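\documentclass[10pt,conference,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\SINR}{\mathrm{SINR}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tO}{\tilde{O}}

\begin{document}

\title{Perfect Rateless Modulation for Any Number of Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A layered rateless code for the Gaussian channel sends linear combinations of $L$ scalar codewords, which are decoded successively. It is called perfect if it loses nothing with respect to capacity at each of the rates $R,R/2,\ldots,R/M$. This amounts to an exact joint unitary triangularization of $M$ matrices. The existence of perfect codes had been established only for $M\le 4$; the known constructions for more rates become optimal only in a limit. In this work we prove that perfect codes exist for \emph{every} $M$ and \emph{every} $R$. Moreover, $M+o(M)$ layers suffice, even when $R$ grows as a small power of $M$, whereas $M$ layers are necessary. For exactly $M$ layers, Erez, Trott and Wornell conjectured existence at some positive rate. We prove this for every prime $M$, and derive a bound on the rate that reproduces both known thresholds. The case of exactly $M$ layers with a general composite $M$ remains open.
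\end{abstract}

\section{Introduction}
\label{s:intro}

Good codes for the scalar additive white Gaussian noise (AWGN) channel are readily available, and it is therefore attractive to reduce other Gaussian communication problems to that channel by linear processing and successive interference cancellation (SIC). The reduction is harder when one transmitted signal has to serve several receivers, since each scalar codeword must then be decodable by all of them.

The ``Network Modulation'' approach of Khina, Kochman and Erez \cite{KKE} expresses this requirement as a joint unitary triangularization of the channel matrices, and meets it exactly for two users. Khina, Hitron and Erez \cite{KHE} showed that for three users an exact triangularization may fail to exist. They also gave a space-time construction for any number of users, developed further in \cite{KLHE}, whose loss vanishes as the number of jointly processed channel uses grows.

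A central instance of the problem is \emph{rateless} (incremental-redundancy) transmission \cite{ETW,KKEW}. The transmitter sends unit-power blocks $\mathbf{x}_1,\ldots,\mathbf{x}_M$ over the channel
\begin{equation}\label{eq:channel}
 \mathbf{y}_m=\alpha\,\mathbf{x}_m+\mathbf{z}_m\,,\qquad m=1,\ldots,M\,,
\end{equation}
where the noise is circularly-symmetric white Gaussian of unit power, and the gain $\alpha$ is unknown to the transmitter. The message has $R$ nats per symbol of one block. It should be decodable from the first $m$ blocks as soon as $m\log(1+|\alpha|^2)\ge R$, so each value of $m$ plays the role of a user. Erez, Trott and Wornell \cite{ETW} proposed to form the blocks as linear combinations of $L$ AWGN codewords (``layers''), and called the scheme \emph{perfect} if it meets all $M$ thresholds exactly, given capacity-achieving layers. They settled the cases $L=M=2$ and $L=M=3$, reported a calculation of Hitron for $L=M=4$, and conjectured that for every $L=M$ a perfect scheme exists for some nontrivial values of $R$.

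To the best of our knowledge, existence has not been proved for any $M\ge5$, with any number of layers. What is available are numerical designs \cite{ETW}, and constructions that become optimal as the number of streams tends to infinity: dithered repetition \cite{ETW}, super-Nyquist signaling \cite{EW}, and space-time triangularization \cite{KHE,KLHE}.

The aim of this work is to show that no such limit is needed. We prove that a perfect scheme exists for every $M$ and $R$ (Theorem~\ref{thm:any}). Our main result (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}) is that the smallest number of layers of a perfect scheme satisfies
\[
 M\le L_{\min}(M,R)\le M+3M^{1-\delta}
\]
for all large $M$ and all $R\le M^{\delta}$, where $\delta>0$ is an absolute constant. Thus the conjecture of \cite{ETW} holds at \emph{every} rate, up to a vanishing fraction of additional layers. With no additional layers, we prove it for all prime $M$ (Theorem~\ref{thm:square}), and show that the rate is then limited to about two bits per layer (Theorem~\ref{thm:converse}).

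\section{Background: Layered Rateless Coding}
\label{s:background}

In this section we recall the scheme of \cite{ETW} and its description as a joint triangularization \cite{KHE}. Logarithms are natural and $R>0$. For a vector or a square matrix, the subscript $[m]$ denotes the first $m$ entries or the leading $m\times m$ block, respectively. All constants implied by $O(\cdot)$ are absolute.

\subsection{The Layered Scheme}

Let $G$ be a complex $M\times L$ \emph{gain matrix}, with columns $g(1),\ldots,g(L)$. Block $m$ is $\mathbf{x}_m=\sum_l G_{ml}\mathbf{c}_l$, where $\mathbf{c}_1,\ldots,\mathbf{c}_L$ are independent unit-power codewords of rate $R/L$. The layers are decoded from the last to the first, using minimum mean-square error combining and SIC. Define
\[
 s_m\triangleq e^{R/m}-1\,,\qquad \sigma_m\triangleq 1/s_m\,,\qquad Q(l)\triangleq\sum_{t<l}g(t)g(t)^\dagger\,.
\]
With $m$ received blocks, and at the threshold $|\alpha|^2=s_m$, the signal-to-interference-and-noise ratio of layer $l$ is
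\begin{equation}\label{eq:sinr}
 \SINR_m(l)=g_{[m]}(l)^\dagger\big(\sigma_mI+Q_{[m]}(l)\big)^{-1}g_{[m]}(l)\,,
\end{equation}
and it satisfies
\begin{equation}\label{eq:det}
 1+\SINR_m(l)=\frac{\det\big(I+s_mQ_{[m]}(l+1)\big)}{\det\big(I+s_mQ_{[m]}(l)\big)}\,.
\end{equation}
We say that $G$ is \emph{perfect} for the rate $R$ if its rows have unit norm and
\begin{equation}\label{eq:perfect}
 \log\big(1+\SINR_m(l)\big)=R/L\,,\qquad m=1,\ldots,M,\quad l=1,\ldots,L\,.
\end{equation}
Any number of leading rows of a perfect matrix again form a perfect matrix.

\begin{lemma}\label{lem:criterion}
$G$ is perfect if and only if $GG^\dagger=I$ and, for every $m$, $\SINR_m(l)$ does not depend on $l$. In particular, a perfect matrix has $L\ge M$.
\end{lemma}
\begin{IEEEproof}
If $G$ is perfect, then \eqref{eq:det} gives $\det(I+s_MGG^\dagger)=(1+s_M)^M$. This is the case of equality in Hadamard's inequality, so $GG^\dagger=I$. Conversely, if $GG^\dagger=I$, then the product of \eqref{eq:det} over $l$ is $(1+s_m)^m=e^R$, and equal factors must equal $e^{R/L}$.
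\end{IEEEproof}

We shall also use \eqref{eq:sinr} in the form
\begin{equation}\label{eq:psi}
 \frac{L}{s_m}\SINR_m(l)=\sum_{i\le m}L|G_{il}|^2-\Psi_m(l)\,,\qquad
 \Psi_m(l)\triangleq L\,g_{[m]}(l)^\dagger\Big[I-\big(I+s_mQ_{[m]}(l)\big)^{-1}\Big]g_{[m]}(l)\,,
\end{equation}
with $\Psi_0\triangleq0$.

\subsection{Joint Triangularization}

Let $V$ be an $L\times L$ unitary matrix whose first $M$ rows are $G$, and let
\[
 A_m=\diag\big(e^{R/(2m)}I_m,\;I_{L-m}\big)\,,\qquad m=1,\ldots,M\,.
\]
The leading $l\times l$ minor of $(A_mV)^\dagger(A_mV)$ is $\det(I+s_mQ_{[m]}(l+1))$. Applying the QR decomposition to $A_mV$, we see that $G$ is perfect if and only if
\begin{equation}\label{eq:gmd}
 A_m=U_mT_mV^\dagger\,,\qquad m=1,\ldots,M\,,
\end{equation}
with unitary $U_m$ and upper-triangular $T_m$ whose diagonal entries all equal $e^{R/(2L)}$. This is a simultaneous geometric mean decomposition \cite{GMD} of $M$ matrices, called $M$-GMD in \cite{KHE}. All the matrices in \eqref{eq:gmd} are square, so no dimension is discarded.

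\begin{example}[Known solutions]\label{ex:known}
For $L=M=2$ a perfect matrix exists at every rate \cite{ETW}. For $L=M=3$ it exists if and only if the rate is at most $6\log_2\frac{3+\sqrt5}{2}\approx8.331$ bits \cite{ETW,KHE}. For $L=M=4$, Hitron found solutions for rates up to $10.549757$ bits (see \cite[Sec.~V]{ETW}). Both numbers will reappear in Theorem~\ref{thm:converse}.
\end{example}

\section{Joint Perturbation of Many DFT Rows}
\label{s:perturb}

If the terms $\Psi_m$ in \eqref{eq:psi} were absent, any $M$ rows of the discrete Fourier transform (DFT) matrix would satisfy Lemma~\ref{lem:criterion}. We therefore need to change the magnitudes of the entries of such rows while keeping the rows orthonormal. In this section we show that the cost of doing so is governed by the arithmetic progressions in the set of frequencies used.

Fix $N\ge2$ and let $\omega=e^{2\pi\ii/N}$. Matrices in this section are indexed by $\ZZ_N\times\ZZ_N$, and $|Y|$ denotes the matrix of absolute values. Partition $\ZZ_N$ into \emph{active} frequencies $\cA$, \emph{free} frequencies $\cD$ and \emph{blocked} frequencies $\Gamma$, and let $I_\cA$ be the diagonal projection onto $\cA$. The partition is \emph{$w$-escaping} if, for every $i\in\cA$ and $v\ne0$, at least one of the two walks $i,i+v,i+2v,\ldots$ and $i,i-v,i-2v,\ldots$ leaves $\cA$ within $w$ steps, and has its first point outside $\cA$ in $\cD$.

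For a family $y=(y_i)_{i\in\cA}$ of functions on $\{1,\ldots,N\}$, let $\hat y$ be the matrix, with zero rows outside $\cA$, such that
\[
 y_i(l)=\sum_{v\in\ZZ_N}\hat y(i,i+v)\,\omega^{vl}\,.
\]
Thus $\hat y$ is diagonal if and only if every $y_i$ is constant. Conjugation of $y$ corresponds to the operation $Y^\sharp(i,i+v)\triangleq\overline{Y(i,i-v)}$. Note also that functions $u_i(l)=\sum_jW(i,j)\omega^{jl}$ have Gram matrix $\frac1N\sum_l u(l)u(l)^\dagger=WW^\dagger$.

Define the \emph{shear} $(SY)(i,i+v)\triangleq Y(i+v,i+2v)$. A seminorm on matrices is \emph{admissible} if it is invariant under $S$ and under transposition, and $|Y|\le|Y'|$ entrywise implies $\|Y\|\le\|Y'\|$. Since $Y^\sharp=S^{-1}(Y^\dagger)$, such a seminorm is invariant under $\sharp$ as well.

\begin{lemma}\label{lem:linear}
Let the partition be $w$-escaping. There is a real-linear map that assigns, to every $Z=Z^\sharp$ supported on $\cA\times\ZZ_N$ and every Hermitian $H$ supported on $\cA\times\cA$, a matrix $Y$ supported on $\cA\times(\cA\cup\cD)$, such that
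\begin{equation}\label{eq:linear}
 Y+Y^\sharp-Z\ \text{ is diagonal}\,,\qquad YI_\cA+I_\cA Y^\dagger=H\,,
\end{equation}
and $\|Y\|\le4w(\|Z\|+\|H\|)$ for every admissible seminorm.
\end{lemma}
\begin{IEEEproof}
The map is constructed in Appendix~\ref{app:linear}.
\end{IEEEproof}

\begin{remark}
The homogeneous form of \eqref{eq:linear} is the system that determines the \emph{defect} of the DFT matrix, computed by Tadej and \.Zyczkowski \cite{TZ}; see \cite{BOP} for truncated DFT matrices. What we need beyond these rank computations is a bound on the solution that depends on $w$ and not on $N$.
\end{remark}

\begin{lemma}\label{lem:small}
Let the partition be $N$-escaping, with $\Gamma=\emptyset$. Let $\cU$ be the set of families $u=(u_i)_{i\in\cA}$ with $|u_i(l)-\omega^{il}|\le1/(16N)$. Let $z=z(u)$ be a real-valued family that depends continuously on $u\in\cU$ and satisfies $|z_i(l)|\le\epsilon\le1/(128N^3)$. Then there is $u\in\cU$ whose Gram matrix is the identity, such that $|u_i(l)|^2-z_i(l)$ does not depend on $l$, and $|u_i(l)-\omega^{il}|\le8N^2\epsilon$.
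\end{lemma}
\begin{IEEEproof}
Use the largest absolute entry as the norm, and put $\eta=8N\epsilon$. For $Y=\hat y$ with $\|Y\|\le\eta$, set $u_i(l)=\omega^{il}(1+y_i(l))$. Then $|y_i(l)|\le N\eta=8N^2\epsilon$, so $u\in\cU$. Map $Y$ to the solution given by Lemma~\ref{lem:linear} for $Z=\hat z-\widehat{|y|^2}$ and $H=-YY^\dagger$. The image has norm at most $4N(\epsilon+2N\eta^2)\le\eta$. By Brouwer's theorem there is a fixed point. At that point $(I_\cA+Y)(I_\cA+Y)^\dagger=I_\cA$, and $2\,\mathrm{Re}\,y_i+|y_i|^2-z_i$ is constant for every $i$.
\end{IEEEproof}

\section{Exact Triangularization with One Layer per Rate}
\label{s:square}

We first treat the case $L=M$ of the conjecture. A unitary $M\times M$ matrix whose entries have equal magnitudes is a (normalized) \emph{complex Hadamard matrix}. It has \emph{zero defect} \cite{TZ} if the differential of the map $U\mapsto(|U_{ij}|^2)_{i,j}$ on the unitary group has the maximal rank, $(M-1)^2$, at that matrix.

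\begin{thm}[Existence for $L=M$]\label{thm:square}
If $M$ is prime, a perfect $M\times M$ matrix exists for every $R\le1/(200M^3)$. More generally, if there is a complex Hadamard matrix of order $M$ with zero defect, then a perfect $M\times M$ matrix exists for all sufficiently small $R$.
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:square}.
\end{IEEEproof}

\begin{remark}
Zero-defect matrices exist in all prime orders \cite{TZ}, and are known in a number of composite orders, among them $6$, $9$ and $10$; see \cite{TZguide,Bruzda}. Hence the conjecture holds for these values of $M$ too.
\end{remark}

Some restriction on the rate is unavoidable when the layers are this few.

\begin{thm}[Necessary condition]\label{thm:converse}
Let $L\ge3$ and $M\in\{L-1,L\}$, and let $\varphi_L\in(1,2)$ be the positive root of $x^{L-1}=1+x+\cdots+x^{L-2}$. If a perfect $M\times L$ matrix exists, then
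\begin{equation}\label{eq:converse}
 R\le\frac{2L(L-1)}{L-2}\log\varphi_L\,.
\end{equation}
\end{thm}
\begin{IEEEproof}
Complete the first $L-1$ rows to a unitary matrix $V$. The conditions for $m=1$ and $m=L-1$ on the leading minors of $V^\dagger A_m^2V$ read, for $l=0,\ldots,L$,
\[
 1+s_1\sum_{t\le l}|V_{1t}|^2=e^{lR/L}\,,\qquad
 e^{lR/(L-1)}\Big(1-\frac{s_{L-1}}{1+s_{L-1}}\sum_{t\le l}|V_{Lt}|^2\Big)=e^{lR/L}\,.
\]
Hence $|V_{1l}|^2$ is proportional to $e^{lR/L}$, and $|V_{Ll}|^2$ to $e^{-lR/(L(L-1))}$. The products $|V_{1l}V_{Ll}|$ are thus a positive multiple of $x^{l-1}$, where $\log x=R(L-2)/(2L(L-1))$. Since the two rows are orthogonal, the last product is at most the sum of the others (the ``chain-links'' condition; see, e.g., \cite{BEKTZ}). This gives $x\le\varphi_L$.
\end{IEEEproof}

\begin{remark}
For $L=3$ and $L=4$, the bound equals $12\log_2(1.618034\ldots)\approx8.331$ bits and $12\log_2(1.839286\ldots)\approx10.549757$ bits. These are the two values of Example~\ref{ex:known}. In general it allows less than $2+2/(L-2)$ bits per layer.
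\end{remark}

\section{Exact Triangularization with Additional Layers}
\label{s:more}

We now allow $L>M$. We first show that this removes every restriction on $M$ and $R$. We then use that construction for a few leading rows only, and obtain a number of layers that is asymptotically minimal.

\subsection{Power Allocation}

Define functions $q_1,q_2,\ldots$ on $[0,1]$ recursively by
\begin{equation}\label{eq:q}
 \prod_{i\le m}\big(1+s_mq_i(\tau)\big)=e^{R\tau}\,,
\end{equation}
and let $p_m=q_m'$. This is the power allocation of the near-perfect codes of \cite{ETW}, written for a continuum of layers: $q_m(\tau)$ is the power that block $m$ spends on the first fraction $\tau$ of the layers. Its positivity goes back to \cite{ETW}. We need, in addition, a smoothness bound that is uniform in $m$.

\begin{lemma}\label{lem:power}
Each $q_m$ is smooth, with $q_m(0)=0$, $q_m(1)=1$ and $p_m>0$. Furthermore, $|p_m'|\le\Lambda p_m$ for $m\le M$, where
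\[
 \Lambda\triangleq\min\big\{2RM,\;4(1+R)^2\big\}\,.
\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:power}.
\end{IEEEproof}

\subsection{Perfect Codes for Any $M$ and $R$}

\begin{thm}[Existence at every rate]\label{thm:any}
There is an absolute constant $C_0$ such that, for every $M$ and $R$, a perfect $M\times L$ matrix exists whenever $L\ge\max\{2M,\,C_0\Lambda M^5\}$.
\end{thm}

The proof is given in Appendix~\ref{app:any}. The layers are divided into groups of about $2M$. At the end of each group, $Q$ is made exactly diagonal, with the entries prescribed by \eqref{eq:q}. A single group carries a small rate, so Lemma~\ref{lem:small} can equalize the layers inside it, and no error passes to the next group.

\begin{remark}
Since $\Lambda\le2RM$, any base code of rate $R/L\le1/(2C_0M^6)$ can be used with any $L\ge2M$. For a given $M$, one base code therefore yields perfect schemes with arbitrarily large $R$.
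\end{remark}

\subsection{Nearly-Minimal Number of Layers}

\begin{thm}[Nearly-square perfect matrices]\label{thm:main}
Let $\delta=1/500$. There is an absolute constant $L_0$ such that, for every prime $L\ge L_0$, a perfect $M\times L$ matrix exists whenever
\[
 M\le L-L^{1-\delta}\qquad\text{and}\qquad R\le L^{\delta}\,.
\]
\end{thm}

The full proof is given in Appendix~\ref{app:main}. The main idea is that user $m$ operates at a signal-to-noise ratio of about $R/m$, so only the first few rows of $G$ have to be far from constant in magnitude. These rows are taken from Theorem~\ref{thm:any}, and the frequencies near theirs are blocked. The other rows are perturbed DFT rows. A vanishing fraction of the frequencies is left free, and is chosen to meet every long arithmetic progression. Lemma~\ref{lem:linear} then applies with a small $w$, and all the remaining equations are solved at once.

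\begin{corol}\label{cor:main}
Let $L_{\min}(M,R)$ be the least $L$ for which a perfect $M\times L$ matrix exists. For all sufficiently large $M$ and all $R\le M^\delta$,
\[
 M\le L_{\min}(M,R)\le M+3M^{1-\delta}\,.
\]
In particular, $L_{\min}(M,R)/M\to1$ as $M\to\infty$, for every fixed $R$.
\end{corol}
\begin{IEEEproof}
The lower bound is in Lemma~\ref{lem:criterion}. For all large $x$, the interval $[x-x^{0.525},x]$ contains a prime \cite{BHP}. Taking $x=M+3M^{1-\delta}$ gives a prime $L\le x$ with $L\ge M+2M^{1-\delta}\ge M+L^{1-\delta}$, to which Theorem~\ref{thm:main} applies.
\end{IEEEproof}

\section{Discussion}
\label{s:discussion}

Although an exact joint triangularization of several matrices need not exist \cite{KHE}, the rateless problem admits one for any number of users and any rate, with asymptotically one layer per user. Layering and successive decoding thus entail no loss of rate in this problem.

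We have not proved the conjecture of \cite{ETW} in its literal form, $L=M$, for general composite $M$. In that case some of the walks of Section~\ref{s:perturb} close up before they reach a free frequency. It is also open whether \eqref{eq:converse} is sufficient for $L\ge5$. Finally, our results are existence theorems. The exponents were not optimized, and the constants in the proofs are far too conservative to guide the design of short codes.

\appendices

\section{Proof of Lemma~\ref{lem:linear}}
\label{app:linear}

Let $Z'=Z-(H+H^\sharp)/2$, and note that $Z'^\sharp=Z'$. We regard $Z'(i,i+v)$ as a source at $i$, and route it to $\cD$ in steps of $\pm v$.

Start from $F=0$. For each $i\in\cA$ and $v\ne0$, fix one escaping walk, and let $k\le w$ be its number of steps. If it ends at $i+kv$, add $Z'(i,i+v)$ to the entries $(i+tv,\,i+(t+1)v)$ of $F$, for $0\le t<k$. If it is the backward walk, ending at $i-kv$, subtract $Z'(i,i+v)$ from the entries $(i-(t+1)v,\,i-tv)$, for $0\le t<k$. The resulting $F$ vanishes on the rows and columns in $\Gamma$, satisfies $|F|\le\sum_{|t|\le w}|S^tZ'|$, and obeys
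\begin{equation}\label{eq:flow}
 F(i,i+v)-F(i-v,i)=Z'(i,i+v)\,,\qquad i\in\cA,\ v\ne0\,.
\end{equation}
Replacing $v$ by $-v$ and conjugating shows that $-F^\dagger$ also satisfies \eqref{eq:flow}. Hence so does the skew-Hermitian matrix $F'=(F-F^\dagger)/2$. Set
\[
 Y=H/2+I_\cA F'\,.
\]
Since $\overline{F'(i,i-v)}=-F'(i-v,i)$, equation \eqref{eq:flow} for $F'$ is the first part of \eqref{eq:linear}. The second part follows from $F'+F'^\dagger=0$. Finally,
\[
 \|Y\|\le\|H\|/2+(2w+1)(\|Z\|+\|H\|)\le4w(\|Z\|+\|H\|)\,.
\]
\hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:square}}
\label{app:square}

If $G$ is unitary, then $Q(l)g(l)=0$ and $\SINR_M(l)=s_M$ for all $l$. It therefore suffices to treat $m\le M-1$.

Let $M$ be prime. Take $N=M$, $\cA=\{1,\ldots,M-1\}$ and $\cD=\{0\}$. This partition is $N$-escaping. For $u\in\cU$ put $G_{ml}=u_m(l)/\sqrt M$ for $m\le M-1$, and $z_m=\Psi_m-\Psi_{m-1}$. This matrix is within Frobenius distance $1/16$ of a matrix with orthonormal rows, so $Q(l)$ has operator norm at most $(17/16)^2$. Also $ms_m\le e^R-1$, by convexity. Hence
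\[
 0\le\Psi_m(l)\le(17/16)^4\,ms_m\le\tfrac32R\le\frac1{128M^3}\,,
\]
and the same bound holds for $|z_m(l)|$. By Lemma~\ref{lem:small} and \eqref{eq:psi}, there are $M-1$ orthonormal rows for which every $\SINR_m(l)$ is independent of $l$. Their completion to a unitary matrix is perfect, by Lemma~\ref{lem:criterion}.

For the second statement, consider the functions of a unitary $G$ and of $R$
\[
 \Phi_{ml}(G,R)=\frac mR\log\det\big(I+s_mQ_{[m]}(l+1)\big)-\frac{ml}M\,,\qquad1\le m,l\le M-1\,.
\]
They all vanish exactly when $G$ is perfect. They extend analytically to $R=0$, with
\[
 \Phi_{ml}(G,0)=\sum_{i\le m,\,t\le l}|G_{it}|^2-\frac{ml}{M}\,.
\]
These partial sums are affine coordinates on the space of real matrices with unit row and column sums. At a zero-defect complex Hadamard matrix, $\Phi(\cdot,0)$ therefore vanishes and has a surjective differential. The implicit function theorem gives a zero of $\Phi(\cdot,R)$ for all small $R$. \hfill\IEEEQED

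\section{Proof of Lemma~\ref{lem:power}}
\label{app:power}

Suppose that $q_1,\ldots,q_{m-1}$ are smooth and increase from $0$ to $1$ with positive derivatives. Then \eqref{eq:q} defines a smooth $q_m$ with $\sigma_m+q_m>0$, $q_m(0)=0$ and $q_m(1)=1$. Its logarithmic derivative is
\begin{equation}\label{eq:sumR}
 \sum_{i\le m}\frac{p_i}{\sigma_m+q_i}=R\,.
\end{equation}
In particular $p_1>0$. For $m\ge2$, subtracting the same identity for $m-1$ gives
\begin{equation}\label{eq:recursion}
 \frac{p_m}{\sigma_m+q_m}=(\sigma_m-\sigma_{m-1})\sum_{i<m}\frac{p_i}{(\sigma_{m-1}+q_i)(\sigma_m+q_i)}\,.
\end{equation}
As $\sigma_m>\sigma_{m-1}$, we get $p_m>0$.

Let $\Lambda_m=\max_{i\le m}\sup|p_i'|/p_i$, so that $\Lambda_1=R$. Write \eqref{eq:recursion} as
\[
 p_m=R(\sigma_m-\sigma_{m-1})\sum_{i<m}\pi_ih_i\,,\qquad
 \pi_i=\frac{p_i}{R(\sigma_{m-1}+q_i)}\,,\qquad h_i=\frac{\sigma_m+q_m}{\sigma_m+q_i}\,.
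\]
By \eqref{eq:sumR}, we have $\sum_i\pi_i=1$, $|h_i'|\le Rh_i$ and $|\pi_i'|\le(\Lambda_{m-1}+R)\pi_i$. Since $0\le q_i\le1$ and $\sigma_m/(\sigma_m+1)=e^{-R/m}$, the minimum $h_*$ of the $h_i$ is at least $e^{-R/m}h_i$ for each $i$. Using $\sum_i\pi_i'h_i=\sum_i\pi_i'(h_i-h_*)$, we obtain
\[
 |p_m'|/p_m\le R+\big(1-e^{-R/m}\big)(\Lambda_{m-1}+R)\,.
\]
Thus $\Lambda_m\le\Lambda_{m-1}+2R$, and so $\Lambda_m\le2Rm$. For $m\ge2R$ the right-hand side is at most $(3R+\Lambda_{m-1})/2$. Therefore $\Lambda_m\le\max\{3R,4R^2\}\le4(1+R)^2$ for all $m$. \hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:any}}
\label{app:any}

\paragraph{Grouping the layers}
Divide the layers into consecutive groups of size $2M$, except for the last group, whose size lies in $[2M,4M)$. Consider a group of size $N$ that follows $l_0$ layers, and let $\tau=l_0/L$ and $h=N/L$. Note that $Rh\le\Lambda h\le4/C_0$, which is as small as we wish. Write $q_i,p_i$ for the values at $\tau$. By Lemma~\ref{lem:power},
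\[
 \Delta_i\triangleq q_i(\tau+h)-q_i(\tau)=hp_i\big(1+O(\Lambda h)\big)\,.
\]
Assume inductively that $Q(l_0+1)=\diag(q_1,\ldots,q_M)$.

The integers $k_m=\lfloor(m-1)N/(2M)\rfloor$, $m\le M$, are distinct and lie in $[0,N/2)$. Let $\cA$ be their set, and $\cD$ its complement in $\ZZ_N$. The sum of $\omega^j$ over a coset of a nontrivial subgroup is zero, so no such coset lies in $[0,N/2)$. Hence the partition is $N$-escaping. For $u\in\cU$, write $u_m$ for the function attached to $k_m$, and set
\[
 G_{m,l_0+l}=\sqrt{\Delta_m/N}\;u_m(l)\,,\qquad l=1,\ldots,N\,.
\]
If the Gram matrix of $u$ is the identity, then $Q(l_0+N+1)=\diag(q_i(\tau+h))$, which continues the induction. Moreover, by \eqref{eq:q}, the product of \eqref{eq:det} over the group is then $e^{Rh}$. So \eqref{eq:perfect} holds in the group once each $\SINR_m$ is constant on it. After the last group we have $GG^\dagger=I$.

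\paragraph{Comparing consecutive users}
Fix a layer of the group, and omit it from the notation. We have $Q=\diag(q_i)+E$, with $|E_{ij}|\le2\sqrt{\Delta_i\Delta_j}$. Fix $m$, and let $g',Q',E'$ denote the parts indexed by $i<m$. Let $\sigma\in\{\sigma_{m-1},\sigma_m\}$. By \eqref{eq:sumR}, $\sum_{i<m}\Delta_i/(\sigma+q_i)=O(Rh)$. Hence $E'\diag(\sigma+q_i)^{-1}$ has operator norm $O(Rh)$ with respect to the norm $\|y\|_\Delta=\max_i|y_i|/\sqrt{\Delta_i}$. A Neumann series gives
\begin{equation}\label{eq:resolvent}
 \big[(\sigma I+Q')^{-1}y\big]_i=\frac{y_i+O\big(Rh\sqrt{\Delta_i}\,\|y\|_\Delta\big)}{\sigma+q_i}\,.
\end{equation}
Let $d=(E_{im})_{i<m}$. The Schur complement formula and the resolvent identity yield
\begin{align*}
 \SINR_m-\SINR_{m-1}
 ={}&\frac{\big|g_m-d^\dagger(\sigma_mI+Q')^{-1}g'\big|^2}{\sigma_m+q_m+E_{mm}-d^\dagger(\sigma_mI+Q')^{-1}d}\\
 &-(\sigma_m-\sigma_{m-1})\,g'^\dagger(\sigma_mI+Q')^{-1}(\sigma_{m-1}I+Q')^{-1}g'\,,
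\end{align*}
where $\SINR_0=0$ and the primed terms are absent for $m=1$. By \eqref{eq:resolvent} and \eqref{eq:sumR}, the numerator in the first line is $(\Delta_m/N)(|u_m|^2+O(Rh))$, and the denominator is $(\sigma_m+q_m)(1+O(Rh))$. The quadratic form in the second line is
\[
 \sum_{i<m}\frac{(\Delta_i/N)\big(|u_i|^2+O(Rh)\big)}{(\sigma_m+q_i)(\sigma_{m-1}+q_i)}\,.
\]
Substituting $\Delta_i/N=(p_i/L)(1+O(\Lambda h))$ and using \eqref{eq:recursion}, we arrive at
\begin{equation}\label{eq:difference}
 \frac{L(\sigma_m+q_m)}{p_m}\big(\SINR_m-\SINR_{m-1}\big)=|u_m|^2-\sum_{i<m}\mu_{mi}|u_i|^2-\zeta_m\,.
\end{equation}
Here $\mu_{mi}$ is the $i$-th term on the right of \eqref{eq:recursion} divided by the left-hand side. These weights are positive, are constant on the group, and sum to one for $m\ge2$. The remainder $\zeta_m=O(\Lambda h)$ is real and continuous in $u$.

\paragraph{Equalizing the group}
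Define $z_m=\zeta_m+\sum_{i<m}\mu_{mi}z_i$ recursively. Then $z_m=O(M\Lambda h)=O(\Lambda M^2/L)$, which is at most $1/(128N^3)$ in magnitude if $C_0$ is large. Lemma~\ref{lem:small} provides $u$, with identity Gram matrix, for which every $|u_m|^2-z_m$ is constant on the group. The right-hand side of \eqref{eq:difference} equals
\[
 \big(|u_m|^2-z_m\big)-\sum_{i<m}\mu_{mi}\big(|u_i|^2-z_i\big)\,,
\]
so every $\SINR_m$ is constant on the group. \hfill\IEEEQED

\medskip
For use in Appendix~\ref{app:main}, we record that the last bound of Lemma~\ref{lem:small} gives
\begin{equation}\label{eq:shape}
 \sqrt L\,G_{ml}=\sqrt{p_m(l/L)}\,\Big(e^{\ii\phi_m(l)}+O(\Lambda M^4/L)\Big)\,.
\end{equation}
Here $\phi_m(0)=0$ and $\phi_m(l)-\phi_m(l-1)=2\pi k_m/N$, with $k_m$ and $N$ those of the group containing layer $l$.

\section{Proof of Theorem~\ref{thm:main}}
\label{app:main}

We use the notation of Section~\ref{s:perturb}, with $N=L$. Let
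\[
 X=L^{1/500}\,,\qquad n=\lceil X^{40}\rceil\,,\qquad K=\lceil X^{94}\rceil\,,\qquad w=\lceil12X\log L\rceil\,.
\]
Throughout, $L$ is a sufficiently large prime and $R\le X$, so that $\Lambda=O(X^2)$. The notation $\tO(\cdot)$ hides a fixed power of $\log L$. For $v\in\ZZ_L$, $|v|$ is the distance from $0$. The proof has six steps.

\paragraph{The leading rows}
Since $\Lambda n^5=O(X^{202})$, Theorem~\ref{thm:any} gives a perfect $n\times L$ matrix. It will form the first $n$ rows of $G$. Label row $m\le n$ by the frequency $f_m=\lfloor(m-1)L/(2n)\rfloor$, and write
\[
 \sqrt L\,G_{ml}=\sum_jW_0(f_m,j)\,\omega^{jl}\,,
\]
where the other rows of $W_0$ are zero. We claim that $|W_0(f_m,f_m+v)|\le b(v)$ for all $m\le n$, for a sequence $b$ with
\begin{equation}\label{eq:b}
 \beta\triangleq\sum_vb(v)=\tO(X^2)\,,\qquad\theta\triangleq\Big(\sum_{|v|>K}b(v)^2\Big)^{1/2}=O(X^{-45})\,.
\end{equation}

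To see this, multiply \eqref{eq:shape} by $\omega^{-f_ml}$. The increments of the phase $\phi_m(l)-2\pi f_ml/L$ are at most $2\pi/L$ in magnitude outside the last group. In the last group, of size $N'$ say, they are at most $2\pi/L+2\pi/N'$. The phase thus has total variation at most $4\pi$. By Lemma~\ref{lem:power} and $\int_0^1\sqrt{p_m}\le1$, the function $\sqrt{p_m}$ has total variation at most $\Lambda/2$ and maximum at most $1+\Lambda/2$. Hence the main term has magnitude and cyclic total variation $O(X^2)$. By summation by parts, its Fourier coefficients are $O(X^2/(1+|v|))$.

The error term is $O(X^{164}/L)$ pointwise. Let $b'(v)$ be the sum, over the $n$ rows, of the magnitudes of its $v$-th Fourier coefficients. By Parseval's identity, $\|b'\|_2=O(X^{204}/L)=O(X^{-296})$, and so $\|b'\|_1\le\sqrt L\,\|b'\|_2=O(1)$. Then $b(v)=O(X^2)/(1+|v|)+b'(v)$ satisfies \eqref{eq:b}.

\paragraph{Choosing the frequencies}
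Let $\Gamma=\{f_m+v:m\le n,\ |v|\le K\}$, so that $|\Gamma|=O(X^{134})$.

Form a set $\cD_1$ by including each point of $\ZZ_L$ independently with probability $1/(4X)$. It misses a given $w$-term progression with nonzero difference with probability at most $L^{-3}$, and there are fewer than $L^2$ such progressions. By Markov's inequality, $|\cD_1|\le L/(2X)$ with probability at least $1/2$. We can therefore fix a set $\cD_1$ of at most this size that meets all these progressions. Let also
\[
 \cD_2=\big\{j+k^{-1}(j'-j):\ j,j'\in\Gamma,\ 2\le k\le w\big\}\,,\qquad|\cD_2|=\tO(X^{269})\,.
\]
Put $\cD=(\cD_1\cup\cD_2)\setminus\Gamma$ and $\cA=\ZZ_L\setminus(\cD\cup\Gamma)$. Then $|\cA|\ge L-L/X\ge M$.

The partition is $w$-escaping. Indeed, a maximal run of points of $\cA$ with difference $v\ne0$ has fewer than $w$ terms. It is thus flanked by points $j$ and $j+kv$ outside $\cA$, with $2\le k\le w$. If both were in $\Gamma$, the first point $j+v$ of the run would be in $\cD_2$. So one of them is in $\cD$.

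Enumerate $\cA$ in any order as $f_{n+1},\ldots,f_{n+|\cA|}$. It suffices to construct a perfect matrix with $n+|\cA|$ rows.

\paragraph{The seminorm}
Define
\[
 \|Z\|=\max_{k\in\ZZ_L}\Bigg(\sum_{r\notin\Gamma}\Big(\sum_{v\in\ZZ_L}\big|Z\big(r+kv,\,r+(k+1)v\big)\big|\Big)^2\Bigg)^{1/2}.
\]
The shear replaces $k$ by $k+1$, and transposition replaces it by $-k-1$. So the seminorm is admissible. It has the following properties.
\begin{enumerate}
\item[(P1)] The row sums of $|Z|$ over rows outside $\Gamma$ form a vector of $\ell_2$ norm at most $\|Z\|$. The same holds for columns.
\item[(P2)] $\|Z\|\le\sum_{i,j}|Z(i,j)|$.
\item[(P3)] If $|Z(i,i+v)|\le x(i)y(v)$, then $\|Z\|\le\|x\|_2\|y\|_1$.
\item[(P4)] If $|Z(i,j)|\le x(i)y(j)$, then $\|Z\|\le\max\{\|x\|_2\|y\|_1,\ \|x\|_1\|y|_{\Gamma^c}\|_2\}$.
\end{enumerate}
Property (P1) is the case $k\in\{0,-1\}$. Property (P2) holds because $(r,v)\mapsto(r+kv,r+(k+1)v)$ is a bijection, and (P3) is Minkowski's inequality. For (P4), the case $k=-1$ gives the second term. If $k\ne-1$, use $j=r+(k+1)v$ as the summation variable, which is possible as $L$ is prime. The row index $(k+1)^{-1}(r+kj)$ is then a bijective function of $r$, and Minkowski's inequality gives the first term.

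\paragraph{The remaining rows}
Let $Y$ be supported on $\cA\times(\cA\cup\cD)$, with $\|Y\|\le1$. On such matrices $\|\cdot\|$ is a norm, by (P1). Let $P=W_0^\dagger W_0$, which is an orthogonal projection, and set
\[
 J=(I_\cA+Y)P\,,\qquad W=W_0+I_\cA+Y-J\,,\qquad
 \sqrt L\,G_{ml}=u_{f_m}(l)\triangleq\sum_jW(f_m,j)\,\omega^{jl}\,.
\]
The rows $m\le n$ are unchanged, and the rows $m>n$ are orthogonal to them. The rows $m>n$ are orthonormal if
\begin{equation}\label{eq:H}
 YI_\cA+I_\cA Y^\dagger=H(Y)\triangleq J(I_\cA+Y)^\dagger-YY^\dagger\,.
\end{equation}
For $i\in\cA$ we have $u_i(l)=\omega^{il}(1+y_i(l))$, where $\hat y=Y-J$. Let $z_{f_m}=\Psi_m-\Psi_{m-1}$ for $m>n$. We already know that $\SINR_m(l)$ is independent of $l$ for $m\le n$. By \eqref{eq:psi}, the same is true for all $m$ if $|u_i|^2-z_i$ is constant for every $i\in\cA$, that is, if
\begin{equation}\label{eq:Z}
 Y+Y^\sharp-Z(Y)\ \text{ is diagonal}\,,\qquad Z(Y)\triangleq J+J^\sharp+\hat z-\widehat{|y|^2}\,.
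\end{equation}
By Lemma~\ref{lem:criterion}, it remains to solve \eqref{eq:H} and \eqref{eq:Z}.

We first bound all the terms other than $\hat z$. For $m\le n$, let $b_m(j)=b(j-f_m)$ and $\xi_m=(I_\cA+|Y|)b_m$. The matrix $I_\cA+|Y|$ has row and column sums at most $2$, and vanishes on the columns in $\Gamma$. Hence $\|\xi_m\|_2\le2\theta$ and $\|\xi_m\|_1\le2\beta$. We have $|J|\le\sum_m\xi_mb_m^T$ and $|J(I_\cA+Y)^\dagger|\le\sum_m\xi_m\xi_m^T$. So (P4) and \eqref{eq:b} give
\begin{equation}\label{eq:J}
 \|J\|,\ \|J(I_\cA+Y)^\dagger\|\le4n\beta\theta=\tO(X^{-3})\,.
\end{equation}
The sum of the entries of $|YY^\dagger|$ is at most the sum of the squared column sums of $|Y|$. Likewise, the sum of the absolute entries of $\widehat{|y|^2}$ is at most the sum of the squared row sums of $|Y-J|$. By (P1) and (P2),
\begin{equation}\label{eq:quadratic}
 \|YY^\dagger\|\le\|Y\|^2\,,\qquad\big\|\widehat{|y|^2}\big\|\le\|Y-J\|^2\,.
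\end{equation}

\paragraph{The interference term}
We claim that, uniformly in $\|Y\|\le1$,
\begin{equation}\label{eq:z}
 \|\hat z\|=\tO(X^{-3})\,.
\end{equation}

Let $B=1+\beta+\beta^2=\tO(X^4)$. Split $W=W'+W''$, where $W'=W_0+I_\cA(I-P)$ and $W''=Y(I-P)$. The bound $|P(i,j)|\le\sum_{f\in\ZZ_L}b(i-f)b(j-f)$ is a function of $j-i$, of total mass $\beta^2$. Consequently:
\begin{itemize}
\item $|W'(i,i+v)|\le a(v)$, for a sequence $a$ with $\|a\|_1\le B$;
\item the row sums and the column sums of $|W''|$ each form a vector of $\ell_2$ norm at most $B$.
\end{itemize}
In particular, all row and column sums of $|W'|+|W''|$ are at most $2B$.

Index $Q(l)$ by the frequency labels of the rows. Then
\[
 Q_{ii'}(l)=\sum_{j,j'}W(i,j)\overline{W(i',j')}\,\chi_{j-j'}(l)\,,\qquad
 \chi_d(l)\triangleq\frac1L\sum_{t=1}^{l-1}\omega^{dt}=\sum_v\kappa(d,v)\,\omega^{vl}\,,
\]
where the last equality, for $1\le l\le L$, defines $\kappa$. For $d\ne0$ there are two nonzero coefficients $\kappa(d,v)$, each of magnitude at most $1/(4|d|)$. For $d=0$ we have $\kappa(0,v)=O(1/(1+|v|))$. Thus $\kappa_*\triangleq\sum_{d,v}|\kappa(d,v)|=O(\log L)$.

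The operator norm of $Q(l)$ is at most $4B^2$, and $s_m=O(X^{-39})$ for $m\ge n$. For these $m$ we may therefore expand
\[
 \Psi_m=-\sum_{k\ge1}(-s_m)^k\sum_{i_0,\ldots,i_k\in\{f_1,\ldots,f_m\}}\overline{u_{i_0}}\,Q_{i_0i_1}\cdots Q_{i_{k-1}i_k}\,u_{i_k}\,.
\]
Each product in this sum is in turn a sum of \emph{monomials of order $k$},
\begin{equation}\label{eq:monomial}
 \prod_{t=0}^k\overline{W(i_t,j_t)}\,W(i_t,j_t')\;\prod_{t=1}^k\kappa(j_{t-1}'-j_t,\,v_t)\,,
\end{equation}
each multiplied by $\omega^{vl}$, where $v=j_k'-j_0+v_1+\cdots+v_k$ is its \emph{frequency}. Let $\Theta_k(i,v)$ be the sum of the magnitudes of all the monomials of order $k$ and frequency $v$ in which some $i_t$ equals $i$, with all indices ranging over $\ZZ_L$. We show that $\Theta_k(i,v)\le c_k(v)+e_k(i,v)$, with nonnegative $c_k,e_k$ satisfying
\begin{equation}\label{eq:Ck}
 \|c_k\|_1\le C_k\,,\qquad\Big(\sum_i\Big(\sum_ve_k(i,v)\Big)^2\Big)^{1/2}\le C_k\,,\qquad
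 C_k\triangleq2(k+1)^2(2B)^{2k+2}\kappa_*^k\,.
\end{equation}

Fix the position $t$ with $i_t=i$, for which there are $k+1$ choices. Use $|W|\le|W'|+|W''|$ in each of the $2k+2$ factors of $W$ in \eqref{eq:monomial}, and multiply out.

In the term that contains only $W'$, replace each $|W'(i',j)|$ by $a(j-i')$. The result, and the frequency, are invariant under a common translation of all the indices $i_\cdot,j_\cdot,j'_\cdot$. The sum is therefore a function of $v$ alone, of total mass at most $B^{2k+2}\kappa_*^k$. These terms form $c_k$.

The other terms form $e_k$. They are bounded by a sum over $2k+2$ choices of one factor that equals $|W''|$, the other factors being $|W'|+|W''|$. Sum over $v$. The indices form a chain
\[
 j_0,\ i_0,\ j_0',\ j_1,\ i_1,\ j_1',\ \ldots,\ j_k,\ i_k,\ j_k'\,,
\]
in which each factor links two neighbors. With $i_t=i$ fixed, the sum is a product of two numbers, one for each side of $i_t$. Each is the $i$-th entry of a product of nonnegative matrices applied to the all-ones vector. Apart from the chosen factor, these matrices have row and column sums at most $2B$ or $\kappa_*$, according to their type, and this bounds their operator norms on both $\ell_\infty$ and $\ell_2$. The chosen factor, $|W''|$ or its transpose, maps $\ell_\infty$ to $\ell_2$ with norm at most $B$. So one side is bounded in $\ell_2$ and the other in $\ell_\infty$. Their entrywise product has $\ell_2$ norm at most $(2B)^{2k+2}\kappa_*^k$, which proves \eqref{eq:Ck}.

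Now let $m>n$. In $\Psi_m-\Psi_{m-1}$, a tuple $(i_0,\ldots,i_k)$ that contains $f_m$ has coefficient $\pm s_m^k$, and any other tuple has coefficient $\pm(s_{m-1}^k-s_m^k)$. We have $s_m\le s_{m-1}\le4X/m$ and $s_{m-1}-s_m\le4X/m^2$. With $\gamma_k=4X(4X/n)^{k-1}$, the two coefficients are therefore at most $\gamma_k/m$ and $k\gamma_k/m^2$ in magnitude. Hence
\[
 |\hat z(f_m,f_m+v)|\le\sum_{k\ge1}\gamma_k\Big[\frac1m\,\Theta_k(f_m,v)+\frac k{m^2}\sum_{m'<m}\Theta_k(f_{m'},v)\Big]\,.
\]
Apply (P3) to the contribution of $c_k$. Apply (P2) and the Cauchy--Schwarz inequality to that of $e_k$. Since $\sum_{m>n}m^{-2}\le1/n$ and $\sum_{m>n}m^{-3/2}\le2/\sqrt n$, we obtain
\[
 \|\hat z\|\le\frac1{\sqrt n}\sum_{k\ge1}\big[(k+1)+(2k+1)\big]\gamma_kC_k\,.
\]
The ratio of consecutive terms is $O(XB^2\kappa_*/n)=o(1)$, and the first term is $O(XB^4\kappa_*)=\tO(X^{17})$. As $\sqrt n\ge X^{20}$, this proves \eqref{eq:z}.

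\paragraph{The fixed point}
Let $\eta=1/(24w)$, and consider the compact convex set of matrices $Y$ supported on $\cA\times(\cA\cup\cD)$ with $\|Y\|\le\eta$. The matrices $Z(Y)$ and $H(Y)$ depend continuously on $Y$, and have the supports and symmetries required in Lemma~\ref{lem:linear}. Map $Y$ to the solution that the lemma assigns to them. By \eqref{eq:J}, \eqref{eq:quadratic} and \eqref{eq:z}, the image has norm at most
\[
 4w\big(3\eta^2+\tO(X^{-3})\big)=\eta/2+\tO(X^{-2})\le\eta\,,
\]
since $\eta$ is of order $1/(X\log L)$. By Brouwer's theorem the map has a fixed point. It satisfies \eqref{eq:H} and \eqref{eq:Z}, so the corresponding $G$ is perfect. \hfill\IEEEQED

\end{document}
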